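# Structural Stability of Control Systems in Dimension Three and Higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the structural stability of smooth control systems on a closed manifold. Two systems are equivalent when a homeomorphism carries the reachable sets of one onto those of the other. Davydov proved that a generic system on an orientable surface is structurally stable.

We solve the problem in every dimension $n\ge 3$: a system with at least two control values is structurally stable if and only if it is controllable. In particular, structurally stable systems are never dense, whatever the state manifold and the control manifold.

We also show that every open set of noncontrollable systems carries infinitely many moduli, even if the homeomorphism is only required to preserve the closures of the reachable sets.

*Keywords:* control systems, structural stability, reachable sets, controllability, moduli, webs.

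## 1. Introduction

Control systems describe processes whose velocity can be selected, at each instant, from a prescribed set. Their basic qualitative feature is which states can be reached from which. Since a model is never known exactly, one would like to know when this information survives a small change of the equations.

For a single vector field this is the problem of structural stability, introduced by Andronov and Pontryagin [3]. Peixoto [20] characterized the stable fields on closed orientable surfaces and proved that they are dense. Smale [21] showed that density fails in higher dimension. Still, every closed manifold carries stable fields with nontrivial phase portraits, such as generic gradients.

For control systems, the role of the phase portrait is played by the family of positive and negative orbits of points. Davydov [7, 8] proved the analogue of Peixoto's theorem: a generic smooth control system on a closed orientable surface is structurally stable. The result was extended to the simplest dynamic inequalities in the plane [12] and on the sphere [9]. All these works are two-dimensional. In arbitrary dimension, controllability persists under perturbation [22], so controllable systems are stable. As far as we know, it has not been decided for $n\ge3$ which other systems are stable, nor whether stability is generic. Smale's examples do not answer these questions directly, because a control can merge complicated recurrent orbits into one region of mutually reachable points.

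This work answers both questions. When $n\geq 3$ there are no other stable systems. The obstruction lies in the transient part of the dynamics, where the reachability relation remembers the smooth structure.

The closest precedent for this mechanism comes from relativity. Maps preserving the causal order of a spacetime are conformal, by theorems of Alexandrov [2], Zeeman [23], Hawking, King and McCarthy [13], and Malament [19]. From [13] we borrow the idea of recovering coordinates from the order. We combine it with the rigidity of webs [10] and with the classical count of jets that produces moduli of smooth equivalence (see [15] for control systems). For a related rigidity of homeomorphisms that preserve trajectories, see [5]. Our setting has two additional difficulties. The velocity cones may be polyhedral and have empty interior, and no causality condition is assumed.

Our contributions are the following.

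- (i) A characterization of the structurally stable control systems in every dimension $n\ge3$, see Theorem A.
- (ii) The existence of infinitely many moduli in every open set of noncontrollable systems, see Theorem B.
- (iii) The non-density of structural stability for every state manifold of dimension $n\ge 3$ and every control manifold, and the same characterization for single-input affine systems, see Section 4.

## 2. Preliminaries

In this section we fix the notation and state the classical results used in the proofs.

Let $M$ be a closed connected Riemannian manifold of dimension $n$. Let $U$ be a finite disjoint union of closed manifolds, possibly of different dimensions, with at least two points. Finite sets are allowed. A **control system** is a $C^\infty$ map $f:M\times U\to TM$ with $f(x,u)\in T_xM$. The space $\mathcal S$ of control systems carries the $C^r$ topology, for any fixed $1\le r\le\infty$.

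A **trajectory** is a solution of $\dot x=f(x,u(\cdot))$ with a measurable control. The **positive orbit** $O_f^+(x)$ consists of the points reached from $x$ in nonnegative time. The **negative orbit** $O^-_f(x)$ consists of the points from which $x$ is reached. We write
$$A_f(x)=\overline{O_f^+(x)},\qquad I_f(x,y)=\{z:\ z\in A_f(x),\ y\in A_f(z)\}.$$
The system is **controllable** if $O_f^+(x)=M$ for all $x$.

**Definition 1.** A homeomorphism $h$ of $M$ is an **equivalence** from $f$ to $\tilde f$ if $h(O_f^+(x))=O^+_{\tilde f}(h(x))$ for all $x$. It is a **weak equivalence** if $h(A_f(x))=A_{\tilde f}(h(x))$ for all $x$. A system is **structurally stable** if all nearby systems are equivalent to it.

An equivalence also preserves negative orbits, and it is a weak equivalence. A weak equivalence maps $I_f(x,y)$ onto $I_{\tilde f}(h(x),h(y))$.

A pair of vector fields satisfies the **rank condition** if the two fields and their iterated brackets span every tangent space. A **normal** of a closed set $F$ at $z\in F$ is a covector $d\psi(z)\ne0$, where $\psi$ is smooth, $\psi(z)=0$, and $\psi\ge0$ on $F$ near $z$. A nonempty proper closed subset of a connected manifold has normals, since it can be touched by a ball from outside.

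We use the following facts.

- **(F1)** (Lobry [18]) The pairs satisfying the rank condition are $C^\infty$ dense.
- **(F2)** (Krener [16]) If two of the fields $f(\cdot,u)$ satisfy the rank condition, every point $x$ is a limit of interior points of $O_f^+(x)$, and also of $O_f^-(x)$.
- **(F3)** (Grasse and Sussmann [11]) A controllable system is controllable by piecewise constant controls.
- **(F4)** (See [4]) Uniform limits of solutions of a differential inclusion with continuous, compact, convex right-hand side are solutions. On a compact time interval, every solution of $\dot x\in\operatorname{conv}f(x,U)$ is a uniform limit of trajectories of $f$ with the same initial point.
- **(F5)** (Maximum principle, see [1, Chapter 12]) Consider $\dot x=\sum_j w_jX_j(x)$, with $w$ in the standard simplex. Suppose that the endpoint of a trajectory is not interior to the positive orbit of its initial point. Then there is a nowhere zero Lipschitz covector $\lambda$ along it such that, almost everywhere and for every smooth field $Y$,
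$$\sum_jw_j\lambda(X_j)=\max_j\lambda(X_j)=0,\qquad \frac{d}{dt}\lambda(Y)=\sum_jw_j\lambda([X_j,Y]).$$
- **(F6)** (Bony [6], see [14, Theorem 8.5.9 and Corollary 8.5.10]) If two smooth functions on the cotangent bundle minus the zero section vanish on all normals of a closed set, then so does their Poisson bracket.

## 3. Main Results

Our first result is the characterization of structural stability.

**Theorem A.** *Let $n\ge3$. A system $f\in\mathcal S$ is structurally stable if and only if it is controllable.*

Controllable systems are equivalent through the identity. Hence the theorem also holds if one requires the equivalence to be close to the identity. Its main implication follows from a stronger statement.

**Theorem B.** *Let $n\ge3$, and let $\mathcal N\subset\mathcal S$ be a nonempty open set containing no controllable system. For every $c\ge1$ there is a smooth family $f^s\in\mathcal N$, with $s$ in an open ball $B\subset\mathbb R^N$, such that the parameters belonging to any one weak equivalence class form a set of Hausdorff dimension at most $N-c$.*

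In particular, $\mathcal N$ meets uncountably many weak equivalence classes. We shall find the moduli in regions of the following kind.

**Definition 2.** A **time chart** of $f$ is an open set $V$ with coordinates $x=(t,q)\in\mathbb R\times\mathbb R^{n-1}$ such that:

- (T1) $dt(f(x,u))>0$ on $V\times U$;
- (T2) for some $C$, every trajectory in $M$ with endpoints $x,y\in V$ stays within distance $C\operatorname{dist}(x,y)$ of $x$.

In a time chart, $f$ is a positive multiple of $\partial_t+v(x,u)$, with $v\in\mathbb R^{n-1}$. A **relaxed trajectory** is the graph of a solution of $dq/dt\in\operatorname{conv}v(t,q,U)$.

**Definition 3.** A time chart is **polyhedral** if there are vector fields $X_1,\dots,X_k$, $k\ge2$, analytic in its coordinates, such that
$$\partial_t+\operatorname{conv}v(x,U)=\operatorname{conv}\{X_1(x),\dots,X_k(x)\}$$
and, at every point and for all $i\ne j$,
$$X_i,\ X_j,\ \operatorname{ad}_{X_i}X_j,\ \dots,\ \operatorname{ad}_{X_i}^{\,n-2}X_j\quad\text{are linearly independent.}\tag{1}$$

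The next result is the main tool when $U$ is finite. It is local, and its proof does not use the compactness of $M$.

**Theorem C.** *Let $n\geq 3$, and let $h$ be a weak equivalence from $f$ to $\tilde f$. Let $V$ and $\tilde V$ be polyhedral time charts of $f$ and $\tilde f$, with $h(V)\cap\tilde V\neq\emptyset$. Then, on a nonempty open subset of $V\cap h^{-1}(\tilde V)$, the map $h$ is a $C^\infty$ diffeomorphism taking the line fields of two of the $X_i$ to the line fields of two of the $\tilde X_j$.*

The three theorems are proved in Section 5.

**Remark 1.** As in [7], these results concern the whole family of orbits. We make no claim about the coarser problem in which only the regions of mutual reachability are compared.

## 4. General and Toy-Model Applications

### 4.1. Weakly controlled flows and affine systems

Every $M$ carries a controllable pair of vector fields [17], so structurally stable systems always exist. They are never dense when $n\ge3$.

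**Proposition 1.** *Let $n\ge3$, and let $X$ be a vector field on $M$ with a hyperbolic sink. No system sufficiently close to $f(x,u)=X(x)$ is structurally stable.*

*Proof.* The field $X$ points strictly inward along the boundary of a small ellipsoid around the sink. So do all velocities of all nearby systems. These systems are not controllable, and Theorem A applies. ∎

Thus even the north–south flow on $S^3$ loses its stability when an arbitrarily weak control is added. The characterization also holds within the class of single-input affine systems.

**Proposition 2.** *Let $n\ge3$. A system $\dot x=X_0(x)+uX_1(x)$, $|u|\le1$, is structurally stable under perturbations of $(X_0,X_1)$ if and only if it is controllable.*

*Proof.* If it is controllable, write $u=\cos\theta$ and apply Theorem A with $U=S^1$. Suppose that it is stable and not controllable. Then no nearby affine system is controllable, and neither are the corresponding two-field systems $\{X_0+X_1,X_0-X_1\}$. By (F4), these have the same sets $A(x)$ as the affine systems, so they are all weakly equivalent. This contradicts Theorem B. ∎

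### 4.2. An explicit model in $\mathbb R^3$

For $\varepsilon\ge0$, let $f_\varepsilon$ be the system on $\mathbb R^3$ that switches between
$$X_\varepsilon=\partial_x+p\,\partial_y+\varepsilon p^4\partial_p\qquad\text{and}\qquad Y=\partial_p .$$
It has no recurrence, and its two fields are nowhere collinear.

**Proposition 3.** *For $\varepsilon>0$, the system $f_\varepsilon$ is not weakly equivalent to $f_0$.*

*Proof.* Along trajectories, $x$ and $p$ are nondecreasing and $dy=p\,dx$. Also, $X_\varepsilon,Y,[X_\varepsilon,Y]$ are independent. Hence every ball is a polyhedral time chart, with $t=x+p$.

By Theorem C, a weak equivalence would give a local diffeomorphism $(\xi,\eta,\pi)$ taking the two line fields of $f_\varepsilon$ to those of $f_0$. The map $(x,y,p)\mapsto(p,xp-y,x)$ exchanges $X_0$ and $Y$, so we may assume that the direction of $Y$ is preserved. Then $\xi,\eta$ depend only on $(x,y)$, and
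$$\pi=\frac{\eta_x+p\eta_y}{\xi_x+p\xi_y},\qquad X_\varepsilon\pi=0 .$$
The last equation says that $\varepsilon(\xi_x\eta_y-\xi_y\eta_x)p^4$ is a polynomial of degree at most three in $p$. This is impossible, since the Jacobian does not vanish. ∎

## 5. Proofs of the main results

### 5.1. Three auxiliary lemmas

**Lemma 1.** *Let $F$ be a nonempty proper closed subset of a connected manifold. Given finitely many pairs of vector fields, each satisfying the rank condition, $F$ has a normal that does not annihilate both fields of any pair.*

*Proof.* Otherwise, take a minimal collection of pairs whose annihilators cover all normals. Some normal $\zeta$ annihilates exactly one pair $(X,Y)$ of this collection. All normals in a conic neighborhood of $\zeta$ then annihilate $X$ and $Y$. Regard $X$ and $Y$ as functions on the cotangent bundle, multiply them by a cutoff supported in that neighborhood, and apply (F6) repeatedly. It follows that $\zeta$ annihilates all their Lie brackets, so $\zeta=0$, a contradiction. ∎

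The next lemma is the rigidity of webs, see [10]. We include the short proof.

**Lemma 2.** *Let $h$ be a local homeomorphism of $\mathbb R^n$ at $x$, with $n\ge2$. Let $\rho_0,\dots,\rho_n$ be smooth functions, any $n$ of which have independent differentials at $x$. Let $\tilde\rho_0,\dots,\tilde\rho_n$ have the same property at $h(x)$. If $\tilde\rho_i\circ h=a_i\circ\rho_i$ for local homeomorphisms $a_i$ of $\mathbb R$, then $h$ is a $C^\infty$ diffeomorphism near $x$.*

*Proof.* Use $\rho_1,\dots,\rho_n$ and $\tilde\rho_1,\dots,\tilde\rho_n$ as coordinates. On a small box,
$$h(x)=(a_1(x_1),\dots,a_n(x_n)),\qquad a_0(\rho_0(x))=\tilde\rho_0(h(x)),\tag{2}$$
and no first partial derivative of $\rho_0$ or $\tilde\rho_0$ vanishes.

The monotone function $a_0$ is differentiable almost everywhere. Given $x_i$, choose the other coordinates so that $a_0$ is differentiable at $\rho_0(x)$. Solving (2) for $a_i$ shows that $a_i$ is differentiable at $x_i$. Thus $a_1,\dots,a_n$, and hence $a_0$, are differentiable everywhere, and
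$$a_0'(\rho_0(x))=a_1'(x_1)\,\frac{\partial_1\tilde\rho_0(h(x))}{\partial_1\rho_0(x)} .$$
Let only $x_2$ vary. If $a_2$ is $C^l$, this identity shows that $a_0$ is $C^{l+1}$. By (2), all the $a_i$ are then $C^{l+1}$. Induction from $l=0$ proves that $h$ is smooth. The same argument applies to $h^{-1}$. ∎

**Lemma 3.** *Let $V_1$ be a neighborhood of a point $x_0$, contained in a time chart. For $x,y$ sufficiently close to $x_0$, the set $I_f(x,y)$ is the union of the relaxed trajectories in $V_1$ from $x$ to $y$. In particular, $y\in A_f(x)$ if and only if such a trajectory exists.*

*Proof.* These trajectories lie in $I_f(x,y)$ by (F4). Conversely, let $z\in I_f(x,y)$. By continuous dependence on initial conditions, there are trajectories from $x$ that pass arbitrarily close to $z$ and end arbitrarily close to $y$. By (T2) they stay in a compact subset of $V_1$, where they are uniformly Lipschitz graphs over $t$. A subsequence converges to a relaxed trajectory from $x$ to $y$ through $z$. ∎

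### 5.2. Proof of Theorem C

The proof has three steps. In Step 1 we describe the images of the arcs of an extreme field. In Step 2 we show that $h$ preserves two foliations on an open set. In the final step we build a web from these foliations.

Fix $x_0\in V\cap h^{-1}(\tilde V)$. We work so close to $x_0$ and $h(x_0)$ that Lemma 3 applies. By an $X$-arc we mean an arc of an integral curve of $X$.

#### 5.2.1. Step 1: Images of extreme arcs

By (1), the vectors $X_j(x_0)$ are distinct. Number them so that $X_1(x_0)$ and $X_2(x_0)$ are vertices of their convex hull. For $i=1,2$, there is a smooth function $\varphi_i$ near $x_0$ with
$$X_i\varphi_i=0,\qquad X_j\varphi_i>0\quad(j\ne i).\tag{3}$$
Indeed, take a covector with these properties at $x_0$, and a first integral of $X_i$ with that differential.

The function $\varphi_i$ is nondecreasing along relaxed trajectories, and it is constant only along $X_i$-arcs. By Lemma 3, a short $X_i$-arc from $x$ to $y$ equals $I_f(x,y)$.

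Call a relaxed trajectory of $\tilde f$ **$\delta$-mixed** if its velocity belongs almost everywhere to the compact convex set
$$\Big\{\sum_jw_j\tilde X_j:\ \sum_jw_j=1,\ 0\le w_j\le1-\delta\Big\}.$$

**Lemma 4.** *For $i=1,2$, the image under $h$ of a short $X_i$-arc is a relaxed trajectory. It contains a subarc that is either an $\tilde X_j$-arc for some $j$, or $\delta$-mixed for some $\delta>0$.*

*Proof.* The image is $I_{\tilde f}(h(x),h(y))$, and it is a topological arc with endpoints $h(x),h(y)$. By Lemma 3 it contains a relaxed trajectory joining them, so it equals that trajectory.

Let $z$ be an intermediate point. The arc has empty interior in $M$. Hence $z$ cannot be interior both to the relaxed positive orbit of $h(x)$ and to the relaxed negative orbit of $h(y)$. Apply (F5) to the system or to its time reversal. On one of the two halves of the arc, with control $w$, we obtain a covector $\lambda$ as in (F5).

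Pass to an interval on which each continuous function $\lambda(\tilde X_j)$ vanishes either identically or nowhere. Let $Z$ be the set of indices of the first kind. Then $w_j=0$ almost everywhere for $j\notin Z$. If $Z=\{j\}$, we have an $\tilde X_j$-arc.

Let $|Z|\ge2$. Suppose that, for some $j$ and some interval $J$, the essential supremum of $w_j$ equals $1$ on every subinterval of $J$. Then $j\in Z$. If $\lambda(Y)\equiv0$ on $J$, then $\sum_lw_l\lambda([\tilde X_l,Y])=0$ almost everywhere, and continuity gives $\lambda([\tilde X_j,Y])\equiv0$ on $J$. Start from $Y=\tilde X_l$ with $l\in Z\setminus\{j\}$. By (1) we get $\lambda=0$, which is false.

We can therefore shrink the interval once for each $j$ and obtain $w_j\le1-\delta$ for all $j$. ∎

#### 5.2.2. Step 2: Two preserved foliations

**Lemma 5.** *Let $i\in\{1,2\}$. Every nonempty open set close to $x_0$ contains a ball $D$ such that, for some $j$, the map $h$ sends the $X_i$-arcs in $D$ to $\tilde X_j$-arcs.*

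*Proof.* Consider the countably many types "$\tilde X_j$-arc" and "$\delta$-mixed", with $\delta$ rational. Fix a small closed ball in the given open set. For each type and all small rationals $0<\alpha<\beta$, consider the points $x$ of this ball for which
$$h\big(\{e^{\tau X_i}x:\ \alpha\le\tau\le\beta\}\big)$$
has that type. These sets are closed by (F4), and they cover the ball by Lemma 4. By Baire's theorem, one of them has interior. Moving its interior by the flow for a time between $\alpha$ and $\beta$, we find a ball $D$ in which all $X_i$-arcs have images of the same type.

Suppose that this type is $\delta$-mixed. Let $c_0$ be a value of $\varphi_i$ on $D$, and put
$$F=h(\{x\in D:\ \varphi_i(x)\ge c_0\}).$$
This is a nonempty proper closed subset of $h(D)$. By (3) and Lemma 3, it is locally forward invariant under every $\tilde X_j$, because $h$ is a weak equivalence. Hence every normal $\zeta=d\psi(z)$ of $F$ satisfies $\zeta(\tilde X_j)\ge0$ for all $j$.

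The image of the $X_i$-arc through $h^{-1}(z)$ lies in $F$ and extends to both sides of $z$. If at most one of the numbers $\zeta(\tilde X_j)$ vanished, $\zeta$ would be positive on all $\delta$-mixed velocities. Then $\psi$ would be negative on this arc just before $z$, which is impossible. So every normal of $F$ annihilates two of the $\tilde X_j$. This contradicts Lemma 1 and (1). ∎

Apply Lemma 5 twice, and write $X=X_1$, $Y=X_2$. On some ball $D$, the map $h$ sends $X$-arcs to $\tilde X$-arcs and $Y$-arcs to $\tilde Y$-arcs, where $\tilde X,\tilde Y$ are among the $\tilde X_j$. They are different because $h$ is injective.

#### 5.2.3. Final Step: Smoothness

For small $\tau\in\mathbb R^n$, consider the broken arc from $x$ with endpoint
$$\Phi(x,\tau)=e^{\tau_nZ_n}\circ\dots\circ e^{\tau_1Z_1}(x),\qquad (Z_1,Z_2,Z_3,\dots)=(X,Y,X,\dots).$$
Define
$$\xi_l=(D_x\Phi)^{-1}\partial_{\tau_l}\Phi,\qquad \lambda^X(x,\tau)=\det(\xi_1,\dots,\xi_{n-1},\,\cdot\,),\qquad \Delta^X=\lambda^X(\xi_n).$$
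These objects are analytic, and $\xi_1=X(x)$. Define $\lambda^Y$ and $\Delta^Y$ by exchanging $X$ and $Y$.

**Lemma 6.** *For each $x$, the function $\Delta^X(x,\cdot)$ is not identically zero, and the covectors $\lambda^X(x,\tau)$ span the annihilator $X(x)^\perp$.*

*Proof.* Let $b(\sigma)=((e^{\sigma X})^*Y)(x)$. By (1), the vectors $X(x),b,b',\dots,b^{(n-2)}$ form a basis for small $\sigma$. Give all the $Y$-arcs the duration $\varepsilon$, and let them start after accumulated $X$-times $\sigma_1<\sigma_2<\cdots$. Then
$$\xi_{2l}=b(\sigma_l)+O(\varepsilon),\qquad \xi_{2l+1}-\xi_{2l-1}=-\varepsilon b'(\sigma_l)+O(\varepsilon^2).$$
Let $\varepsilon\to0$. Then let all $\sigma_l\to\sigma$, using divided differences at the nodes $\sigma_1,\sigma_1,\sigma_2,\sigma_2,\dots$. We find that
$$X\wedge b(\sigma)\wedge\dots\wedge b^{(j-2)}(\sigma)$$
is a limit of scalar multiples of $\xi_1\wedge\dots\wedge\xi_j$.

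The case $j=n$ proves the first claim. The case $j=n-1$ shows that the span of the $\lambda^X$ contains
$$\nu(\sigma)=\det(X,b,\dots,b^{(n-3)},\,\cdot\,),$$
and hence its derivatives. Differentiating $\nu(b^{(j)})=0$, $j\le n-3$, gives $\nu^{(i)}(b^{(j)})=0$ for $i+j<n-2$ and $\nu^{(i)}(b^{(j)})\neq0$ for $i+j=n-2$. So $\nu,\dots,\nu^{(n-2)}$ form a basis of $X(x)^\perp$. ∎

A **configuration** consists of a point $x$ and $n+1$ short broken arcs from $x$, of which $n-1$ start with $X$ and two start with $Y$. It is **regular** if the $n+1$ numbers $\Delta$ are nonzero and any $n$ of the $n+1$ covectors $\lambda$ are independent.

Each of these conditions is the nonvanishing of an analytic function. None of these functions is identically zero, by Lemma 6 and multilinearity. Indeed, since $n\ge3$, there is a basis of covectors with $n-1$ elements in $X^\perp$ and one in $Y^\perp$, and also a basis with $n-2$ elements in $X^\perp$ and two in $Y^\perp$. Thus regular configurations are open and dense. The same holds for $(\tilde X,\tilde Y)$.

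The map $h$ sends configurations in a small ball of $D$ to configurations, continuously and injectively. By invariance of domain, the induced map is open. Hence some regular configuration, based at a point $x$, has a regular image.

Take one of its broken arcs, with endpoint $z$. Since $\Delta\ne0$, every $\bar x$ near $x$ is joined to $z$ by a unique nearby broken arc, whose durations $\tau_l(\bar x)$ are smooth. Put $\rho=\tau_n$. Differentiating $\Phi(\bar x,\tau(\bar x))=z$ gives
$$d\rho(x)=-\lambda/\Delta .$$
Define $\tilde\rho$ near $h(x)$ from the image arc in the same way. The value $\rho(\bar x)$ is the position of the last corner on the fixed $Z_n$-arc through $z$, and $h$ maps this arc to the corresponding arc through $h(z)$. Therefore $\tilde\rho\circ h=a\circ\rho$ for a local homeomorphism $a$ of $\mathbb R$.

The $n+1$ functions obtained in this way satisfy the hypotheses of Lemma 2. This proves Theorem C. ∎

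### 5.3. Proof of Theorem B

In Step 1 we produce a time chart, and in Step 2 we reduce the problem to homeomorphisms close to the identity. Step 3 treats polyhedral velocity cones. The remaining steps treat cones with a curved part. All perturbations are arbitrarily small in the $C^\infty$ topology.

#### 5.3.1. Step 1: A persistent time chart

**Lemma 7.** *There are $f\in\mathcal N$ and a time chart $V$ of $f$ with the following property. For each compact set $Q\subset V$, every system close enough to $f$ and equal to $f$ outside $Q$ has $V$ as a time chart, with the same constant in* (T2).

*Proof.* By (F1), using bump functions on $U$, choose $f^0\in\mathcal N$ such that two of its fields $Y_1,Y_2$ satisfy the rank condition. There are points with $y\notin O^+_{f^0}(x)$. The set $O_{f^0}^-(y)$ is disjoint from $O_{f^0}^+(x)$ and has interior by (F2). Hence $K=A_{f^0}(x)$ is a proper closed forward invariant set. By (F2) again, $K$ is the closure of its interior.

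Every normal of $K$ is nonnegative on the velocities of $f^0$. By Lemma 1, some normal $\zeta=d\psi(z)$ satisfies $\zeta(Y_1+Y_2)>0$. For small $\varepsilon>0$, put
$$f=(1-\varepsilon)f^0+\tfrac{\varepsilon}{2}(Y_1+Y_2)\in\mathcal N .$$
By (F4), $K$ is forward invariant for $f$. Moreover, $\zeta(f(z,u))>0$ for every $u$.

Take coordinates $(t,q)$ centered at $z$, with $t=\psi$. For some $C_0$ and a small box $W=\{|t|<a,\ |q|<a\}$,
$$K\cap W\subset\{t\ge0\},\qquad |dq(f)|<C_0\,dt(f)\quad\text{on }W\times U.\tag{4}$$
Choose $\delta>0$ with $(1+C_0)\delta<a$, and a nonempty open set
$$V\subset\operatorname{int}K\cap\{t<\delta,\ |q|<\delta\}.$$

A small perturbation supported in $Q\subset V$ preserves (4). It also preserves the invariance of $K$, because it is supported in the interior of $K$. A trajectory with both endpoints in $V$ therefore lies in $K$. Follow it backward from its final point. While it is in $W$, the coordinate $t$ decreases and remains nonnegative, so $|q|<(1+C_0)\delta$. Hence it never leaves $W$, and (4) gives (T2). ∎

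From now on we perturb only the normalized velocity $v$, with compact support in $V$ and with $dt(f)$ unchanged. We move the origin of the coordinates to a point of $V$.

#### 5.3.2. Step 2: Reduction to homeomorphisms near the identity

For a family $f^s$, $s\in B$, let $E_\varepsilon(s)$ be the set of $\tilde s\in B$ for which there is a weak equivalence from $f^s$ to $f^{\tilde s}$ that is uniformly $\varepsilon$-close to the identity. It suffices to construct a family and an $\varepsilon>0$ such that
$$\dim_H E_\varepsilon(s)\le N-c\qquad\text{for all }s\in B.\tag{5}$$

To see this, fix $s_0$. For every $s$ in its class, choose a weak equivalence $h_s$ from $f^{s_0}$ to $f^s$. Cover the separable space $C(M,M)$ by countably many sets of diameter less than $\varepsilon$. If $h_s$ and $h_{\tilde s}$ lie in the same set, then $h_{\tilde s}\circ h_s^{-1}$ is $\varepsilon$-close to the identity. So the class is covered by countably many sets $E_\varepsilon(s)$, and it satisfies the same dimension bound.

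Let $u_1,\dots,u_k$ be the isolated points of $U$, and let $U_+$ be the union of its other components. Put $P=\operatorname{conv}\{v(0,u_i)\}$, which may be empty. We distinguish two cases, according to whether $v(0,U_+)\subset\operatorname{int}P$.

#### 5.3.3. Step 3: The polyhedral case

Assume that $v(0,U_+)\subset\operatorname{int}P$. This includes the case of finite $U$, and it implies $k\ge2$.

After a perturbation, the fields $X_i=\partial_t+v(\cdot,u_i)$ are polynomial near $0$ and satisfy (1) there. Indeed, for each ordered pair, (1) at $0$ is the nonvanishing of a polynomial in the jets. This polynomial is not zero, as the pair
$$\partial_t,\qquad \partial_t+\sum_{l=1}^{n-1}t^{l-1}\partial_{q_l}$$
shows.

Let $\chi$ be a cutoff equal to $1$ near $0$. Put
$$X_i^s=X_i+\chi s_i,\qquad s=(s_1,\dots,s_k),$$
where each $s_i:\mathbb R^n\to\mathbb R^{n-1}$ is a polynomial map of degree at most $\ell$. For $s$ in a small ball $B$, a fixed ball $V_0\subset\{\chi=1\}$ around $0$ is a polyhedral time chart of $f^s$. Choose $\varepsilon$ so that $V_0$ contains the closed $\varepsilon$-ball around $0$.

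Fix $s$, and let $\tilde s\in E_\varepsilon(s)$. By Theorem C, a local diffeomorphism within $V_0$ takes two of the line fields of $f^s$ to those of $X_i^{\tilde s}$ and $X_j^{\tilde s}$, for some $i\ne j$. Its $(\ell+1)$-jet at a point determines smoothly the $\ell$-jets of these two normalized fields at the image point. These jets determine the polynomials $\tilde s_i,\tilde s_j$.

Hence $(\tilde s_i,\tilde s_j)$ lies in the smooth image of an open subset of a jet space of dimension $n+n\binom{n+\ell+1}{n}$. There are finitely many choices of indices, so
$$N-\dim_HE_\varepsilon(s)\ \ge\ 2(n-1)\binom{n+\ell}{n}-n\binom{n+\ell+1}{n}-n .$$
The right-hand side equals $(n-2)\ell^n/n!+O(\ell^{n-1})$. This proves (5) for large $\ell$.

#### 5.3.4. Step 4: A normal form in the curved case

Assume now that $v(0,U_+)\not\subset\operatorname{int}P$. After a perturbation, some point of $v(0,U_+)$ lies outside $P$. Then there is $p_0\neq0$ such that $\langle p_0,v(0,\cdot)\rangle$ attains its maximum at some $u_0\in U_+$. Fix $w$ with $\langle p_0,w\rangle=1$.

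A perturbation of $v$ in the direction $w$ makes this maximum unique and nondegenerate. A perturbation in a direction of $p_0^\perp$, which is nonzero since $n\ge3$, then gives $v_u(0,u_0)\ne0$.

For $x$ near $0$ and $p$ in a conic neighborhood of $p_0$, the Hamiltonian
$$H(x,p)=\max_{u\in U}\langle p,v(x,u)\rangle$$
is smooth and positively homogeneous of degree one. It has a unique maximizer $u^*(x,p)$, which is smooth, and
$$H_p=v(x,u^*),\qquad H_{pp}=-v_u\langle p,v_{uu}\rangle^{-1}v_u^{\mathsf T}.$$
Thus $H_{pp}$ is positive semidefinite and nonzero, and $H_{pp}\,p=0$. We call **extremals** the solutions of $\dot q=H_p$, $\dot p=-H_q$. They project to trajectories.

Solve $S_t+H(x,S_q)=0$, $S(0,q)=\langle p_0,q\rangle$, by characteristics. By homogeneity, $S$ is constant along each characteristic. Take the initial point of the characteristic as a new coordinate $q$. Then $S=\langle p_0,q\rangle$, and the new Hamiltonian satisfies
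$$H(x,p_0)=0,\qquad H_p(x,p_0)=0\qquad\text{for all }x\text{ near }0.\tag{6}$$
Along the extremal $(q,p)=(0,p_0)$, the linearized equations are $\delta\dot p=0$ and $\delta\dot q=H_{pp}\,\delta p$. Therefore
$$\frac{\partial q(T)}{\partial p(0)}=\int_0^TH_{pp}(t,0,p_0)\,dt.\tag{7}$$

We next arrange that the kernel of (7) is exactly $\mathbb Rp_0$ for all small $T>0$. Take a smooth nonzero vector $e(t)$ in the range of $H_{pp}(t,0,p_0)$. It lies in $p_0^\perp$. Approximate it by a polynomial curve $\bar e(t)$ whose values span $p_0^\perp$, and put
$$L(t)=\mathrm{Id}+\frac{(\bar e-e)\,e^{\mathsf T}}{|e|^2}.$$
Using a cutoff, replace $v$ by $Lv$ near $0$. The Hamiltonian becomes $H(x,L^{\mathsf T}p)$, and (6) persists because $L^{\mathsf T}p_0=p_0$. The range of the new $H_{pp}(t,0,p_0)$ contains $\bar e(t)$. By semidefiniteness, a vector in the kernel of (7) is orthogonal to $\bar e(t)$ for all $t\in[0,T]$. It is therefore a multiple of $p_0$.

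We can now define the family. Choose $\xi$ with $H_{pp}(0,p_0)\xi\ne0$. The curve $\sigma\mapsto u^*(0,p_0+\sigma\xi)$ has nonzero velocity at $0$. Choose a smooth function $\theta$ on $U$ that vanishes at $u_0$ and has nonzero derivative along this curve. With a cutoff $\chi$ equal to $1$ near $0$, put
$$v^s(x,u)=v(x,u)+\chi(x)\,s(x,\theta(u))\,w,$$
where $s$ is a real polynomial of degree at most $\ell$ in $n+1$ variables. Thus $N=\binom{n+\ell+1}{n+1}$.

Let $H^s$ be the corresponding Hamiltonian. Its derivative with respect to the parameter, at $0$ and in the direction $s$, is $s(x,\theta(u^*(x,p)))\langle p,w\rangle$. Moreover, $(x,\sigma)\mapsto(x,\theta(u^*(x,p_0+\sigma\xi)))$ is a local diffeomorphism fixing $0$. It follows that
$$\Theta(y,p,s)=\Big(y,\ p,\ \text{the $\ell$-jet at $(y,0)$ of }(x,\sigma)\mapsto H^s(x,p+\sigma\xi)\Big)\tag{8}$$
is a local diffeomorphism at $(0,p_0,0)$.

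#### 5.3.5. Step 5: The boundary of the reachability relation

Fix a small $T>0$, and let $a=(0,0)$ and $b=(T,0)$. Define
$$\Gamma^s=\{(x,y):\ y\in A_{f^s}(x)\},\qquad \Lambda^s_x=\{\langle p,dq\rangle-H^s(x,p)\,dt\}\subset T_x^*M,$$
with $p$ in the conic neighborhood of $p_0$. Normalize initial covectors by $\langle p,w\rangle=1$.

Send $(x,t_1,p)$ to $(x,y)$, where $y$ is the point at time $t_1$ on the extremal of $H^s$ starting at $(x,p)$. For $s=0$ this map is an immersion at $(a,T,p_0)$, since the kernel of (7) is $\mathbb Rp_0$. Its domain has dimension $2n-1$. So a small neighborhood of $(a,T,p_0)$ is mapped onto a hypersurface $R^s\subset\Gamma^s$, which depends smoothly on $s$.

**Lemma 8.** *For small $s$, the boundary of $\Gamma^s$ coincides with $R^s$ in a fixed neighborhood of $(a,b)$. The outward conormal at $(x,y)\in R^s$ is $(-\lambda,\mu)$, where $\lambda\in\Lambda_x^s$ and $\mu\in\Lambda_y^s$ are the initial and final covectors of the extremal.*

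*Proof.* Let $x=(t_0,q_0)$, and let $p$ be the initial covector. Solve
$$S_t+H^s(t,q,S_q)=0,\qquad S(t_0,q)=\langle p,q-q_0\rangle .$$
For $(x,p,s)$ near $(0,p_0,0)$, the solution is smooth on a fixed neighborhood of $0$, independent of $T$. By Lemma 7, if $T$ is small, all trajectories from near $a$ to near $b$ stay in this neighborhood.

The function $S$ is nonincreasing along trajectories. Hence $S(\bar y)-S(\bar x)\le0$ for $(\bar x,\bar y)\in\Gamma^s$ near $(a,b)$, with equality at $(x,y)$. Since $R^s\subset\Gamma^s$, the differential $(-dS(x),dS(y))=(-\lambda,\mu)$ is conormal to $R^s$.

Fix $\bar u\ne u_0$ and let $X=f^s(\cdot,\bar u)$. By uniqueness of the maximizer, $XS<0$ near $0$. So the flow $(x,y)\mapsto(x,e^{\tau X}y)$ is transverse to $R^s$ and sweeps out a neighborhood of $(a,b)$. For $\tau\ge0$ the resulting pair lies in $\Gamma^s$. For $\tau<0$ it does not, because $S(e^{\tau X}y)>S(x)$. ∎

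#### 5.3.6. Final Step: Smoothness and the count of jets

Since $H_{pp}\ne0$, each $\Lambda^0_x$ meets every hyperplane in a nowhere dense subset of $\Lambda^0_x$. We can therefore choose $\lambda_0,\dots,\lambda_n\in\Lambda_a^0$, close to $\langle p_0,dq\rangle$, such that any $n$ of them are independent. Their extremals reach points $b_i$ at time $T$, with final covectors $\mu_i$.

For each $i$, complete $\mu_i$ to a basis with $n-1$ nearby covectors of $\Lambda^0_{b_i}$. Follow their extremals back to time $0$. This gives points $a_{i1},\dots,a_{i,n-1}$ near $a$ with $(a_{ij},b_i)\in R^0$.

Let $G^s$ be a defining function of $R^s$, smooth in $s$. By Lemma 8, the system
$$G^s(x,y)=0,\qquad G^s(a_{ij},y)=0\quad(1\le j\le n-1)\tag{9}$$
is nondegenerate in $y$ at $x=a$, $y=b_i$, $s=0$. It has a unique solution $y_i(x)$ in a fixed neighborhood of $b_i$, for $x$ near $a$ and small $s$. This remains true if the points $a_{ij}$ are slightly moved.

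The last $n-1$ equations in (9) define a smooth curve. Let $\rho_i(x)$ be the coordinate of $y_i(x)$ along this curve. Then $d\rho_i(x)$ is a nonzero multiple of $\partial_xG^s(x,y_i(x))$, whose direction is close to that of $\lambda_i$. So any $n$ of the differentials $d\rho_0,\dots,d\rho_n$ are independent.

Take $B$ and $\varepsilon$ small, fix $s\in B$, and let $h$ be a weak equivalence from $f^s$ to $f^{\tilde s}$ that is $\varepsilon$-close to the identity. The map $h\times h$ sends $\Gamma^s$ onto $\Gamma^{\tilde s}$. By Lemma 8, it sends $R^s$ to $R^{\tilde s}$ near $(a,b)$.

Define $\tilde y_i$ and $\tilde\rho_i$ by (9), using $\tilde s$ and the points $h(a_{ij})$. Then $h$ maps each of the above curves to the corresponding curve, and uniqueness gives $h(y_i(x))=\tilde y_i(h(x))$. By Lemma 2, $h$ is a $C^\infty$ diffeomorphism near $a$.

For $y$ near $b$, the map $h$ sends the hypersurface $\{G^s(\cdot,y)=0\}$ to $\{G^{\tilde s}(\cdot,h(y))=0\}$, respecting their sides. By Lemma 8, the cotangent lift of $h$ sends $\Lambda^s$, near the ray through $(a,p_0)$, into $\Lambda^{\tilde s}$.

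Let $\tilde p$ be the normalized initial covector of the pair $(h(a),h(y))$, where $y$ is the point at time $T$ on the extremal of $H^s$ from $(a,p_0)$. This pair is close to $(a,b)$, so $\tilde p$ is close to $p_0$. Thus $(h(a),\tilde p,\tilde s)$ lies in the region where (8) is invertible. Also, $(h(a),\tilde p)$ is the image of $(a,\kappa p_0)$ for some $\kappa>0$.

The $\ell$-jet of the cotangent lift is determined by the $(\ell+1)$-jet of $h$. Since $\Lambda^s$ is fixed and $\Lambda^{\tilde s}$ is the graph of $-H^{\tilde s}$, the value $\Theta(h(a),\tilde p,\tilde s)$ is a smooth function of $\kappa$ and of the $(\ell+1)$-jet of $h$ at $a$. This function is defined on the open set where the transformed hypersurface is a graph.

Inverting $\Theta$, we see that $E_\varepsilon(s)$ lies in the smooth image of a manifold of dimension $1+n\binom{n+\ell+1}{n}$. Consequently
$$N-\dim_HE_\varepsilon(s)\ \ge\ \Big(\frac{\ell+1}{n+1}-n\Big)\binom{n+\ell+1}{n}-1 .$$
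This gives (5) for large $\ell$ and completes the proof of Theorem B. ∎

### 5.4. Proof of Theorem A

Let $f$ be controllable. We recall why nearby systems are controllable, following [22]. Fix $x_0$. By (F3), $M$ is covered by the images of countably many smooth endpoint maps, whose variables are the positive durations and the values of a piecewise constant control. By Sard's theorem, one of these maps is a submersion somewhere. Let $y_0$ be the corresponding endpoint.

Given $x,y\in M$, precede this control by one from $x$ to $x_0$, and follow it by one from $y_0$ to $y$, both piecewise constant. The resulting endpoint map is a submersion with value $y$. By the implicit function theorem, every system $C^1$-close to $f$ steers every point near $x$ to every point near $y$. Since $M\times M$ is compact, all systems near $f$ are controllable. The identity is an equivalence between them, so $f$ is structurally stable.

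Conversely, suppose that $f$ is structurally stable and not controllable. Let $\mathcal N$ be an open neighborhood of $f$ consisting of equivalent systems. It contains no controllable system, and it lies in a single weak equivalence class. This contradicts Theorem B with $c=1$. ∎
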